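\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{One distance on the unit sphere of positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(A^+)$ be the set of positive norm-one elements of a unital C$^*$-algebra $A$, and fix $0<r<1$. We study bijections $\Delta:S(A^+)\to S(B^+)$ which preserve the single distance $r$ in both directions, without assuming continuity. We prove that the existence of such a map forces the unital C$^*$-algebras $A$ and $B$ to be Jordan $^*$-isomorphic. For $A\neq\C$, all these maps extend to Jordan $^*$-isomorphisms if and only if either $r\le\frac12$ and $A$ has no non-zero commutative ideal, or $r>\frac12$ and $A$ is prime. In particular, Peralta's theorem on surjective isometries $S(B(H_1)^+)\to S(B(H_2)^+)$ holds for bijections preserving any one distance strictly between $0$ and $1$.
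\end{abstract}

\maketitle

\section{Introduction}

Tingley's problem asks whether a surjective isometry between the unit spheres of two Banach spaces is the restriction of a real linear map. Operator algebras have been one of its main testing grounds (see \cite{MO}), and a general solution has recently been announced in \cite{OA}. A companion question concerns the set $S(A^+)$ of positive norm-one elements in a C$^*$-algebra $A$. G. Nagy \cite{Nagy} described the isometries of this set when $A$ is a matrix algebra. A.M. Peralta \cite[Theorem 3.6]{Pe19} confirmed a conjecture of Nagy by proving that each surjective isometry $S(B(H_1)^+)\to S(B(H_2)^+)$ extends to a $^*$-isomorphism or a $^*$-anti-isomorphism.

Extension theorems for surjective isometries were later obtained for commutative C$^*$-algebras \cite{LNW21,ELM}, for AW$^*$-algebras \cite{LNW25}, and for unital C$^*$-algebras of real rank zero \cite{LNW26}. The last two papers, by C.-W. Leung, C.-K. Ng and N.-C. Wong, also consider bijections which only preserve the largest possible distance, namely $1$. This distance detects projections \cite{Pe18,PS}, and it determines the Jordan structure of a unital C$^*$-algebra without two-dimensional irreducible representations \cite{LNW26}. It cannot force the map itself to be linear, because $a\mapsto a^2$ preserves it. The Beckman--Quarles theorem \cite{BQ}, and the one-angle versions of Wigner's theorem in \cite{Ge}, suggest looking at the other distances.

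We say that a bijection $\Delta:S(A^+)\to S(B^+)$ is an \emph{$r$-preserver} if
$$\|\Delta(a)-\Delta(b)\|=r\iff\|a-b\|=r\qquad(a,b\in S(A^+)).$$

\begin{problem}\label{problem}
Let $0<r<1$. For which C$^*$-algebras $A$ does every $r$-preserver defined on $S(A^+)$ extend to a Jordan $^*$-isomorphism?
\end{problem}

We solve this problem completely in the class of unital C$^*$-algebras. Theorem \ref{t:jordan} shows that an $r$-preserver can only exist between Jordan $^*$-isomorphic algebras, with no restriction on their representations. Theorems \ref{t:main} and \ref{t:sharp} show that, for $A\ne\C$, the extension always exists precisely in the following cases:
\begin{enumerate}[$(a)$]
\item $0<r\le\frac12$ and $A$ has no non-zero commutative closed ideal;
\item $\frac12<r<1$ and $A$ is prime.
\end{enumerate}
Thus any one distance in $(0,1)$ suffices for $B(H)$, for every factor, and for every simple unital C$^*$-algebra. Our arguments depend on the unit, and we leave Problem \ref{problem} open for non-unital algebras.

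An $r$-preserver need not be continuous, so the theorem of Mankiewicz used in \cite{Pe19} is not available. The first difficulty is to recognize the unit from the relation $\|a-b\|=r$ alone, which we do in Section \ref{s:unit} by a combinatorial argument. On the sphere of radius $r$ around the unit, $r$ is the largest possible distance. In Section \ref{s:jordan} this lets us follow the scheme of \cite{LNW26}, which goes from extreme eigenspaces to the atomic representation and back to the algebra. Points beyond that sphere, together with a theorem of Carath\'eodory, take care of the two-dimensional representations. In Section \ref{s:ext} we prove that the resulting Jordan $^*$-isomorphism agrees with $\Delta$.

\section{Background and preliminary tools}

All C$^*$-algebras are unital, scalars are identified with multiples of the unit, and \emph{singular} means non-invertible. Since $S(A^+)$ is a single point exactly when $A=\C$, we exclude that algebra. We fix $0<r<1$ and work with
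$$X=X_A=1-S(A^+)=\{x\in A:0\le x\le1,\ x\text{ is singular}\}.$$
We write $x\sim y$, and call $x,y$ \emph{adjacent} or \emph{neighbours}, if $\|x-y\|=r$. An $r$-preserver $\Delta$ corresponds to the graph isomorphism $\Phi:X_A\to X_B$ given by $\Phi(x)=1-\Delta(1-x)$. Adapting the spheres around a set from \cite{Pe18}, we put
$$\Sph(x)=\{z\in X:z\sim x\},\qquad T_x(y)=\Sph(x)\cap\Sph(y),\qquad Y=\Sph(0),\qquad T=T_0.$$

We let $A$ act on $H=H_A=\bigoplus_\pi H_\pi$, where $\pi$ runs through representatives of the irreducible representations. A \emph{pure vector} is a non-zero vector in one of the $H_\pi$. For a pure unit vector $\xi$ we write $\omega_\xi(a)=\langle a\xi,\xi\rangle$, and $p_\xi$ for the projection onto $\C\xi$. A closed subspace is \emph{graded} if it is the closed span of its pure vectors. Eigenspaces of elements of $A$ are graded, and so are intersections and orthogonal complements of graded subspaces. If $\dim H\ge n$, with $n$ finite, then every maximal abelian $^*$-subalgebra of $A$ has dimension at least $n$. Two standard facts will be used repeatedly.

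\begin{enumerate}
\item[(K)] If $K\subseteq H$ is finite-dimensional and graded, every operator on $K$ leaving each $K\cap H_\pi$ invariant is the restriction of an element of $A$. For a self-adjoint or positive operator, the element can be chosen of the same kind and norm. This is Kadison's transitivity theorem \cite[2.8.3]{Dix} combined with functional calculus.
\item[(N)] A convex set of singular positive elements has a common pure null vector. Indeed, the closed faces of states vanishing at these elements have the finite intersection property, and their intersection contains a pure state. In particular, each spectral value of a self-adjoint element has a pure eigenvector.
\end{enumerate}

For $0\le u\le r$ put $Z_0(u)=\ker u$ and $Z_r(u)=\ker(r-u)$. By (N), for $0\le u,v\le r$,
\begin{equation}\label{e:adj}
\|u-v\|=r\iff Z_r(u)\cap Z_0(v)\ne0\ \text{ or }\ Z_0(u)\cap Z_r(v)\ne0
\end{equation}
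(compare \cite[Lemma 2.1]{Pe18}). The \emph{flip} $u\mapsto r-u$ is an automorphism of the graph $Y$ which interchanges $Z_0$ and $Z_r$.

\begin{lemma}\label{l:test}
Let $u\in Y$, and let $K\perp L$ be finite-dimensional graded subspaces, not both zero, with $K\cap Z_0(u)=L\cap Z_r(u)=0$. Then there is $z\in Y$ with $K\subseteq Z_r(z)$, $L\subseteq Z_0(z)$ and $z\not\sim u$.
\end{lemma}

\begin{proof}
We have $K^\perp\not\subseteq Z_r(u)$, since otherwise $0\ne Z_0(u)\subseteq K$. So if $L=0$ we can replace it by the span of a pure vector in $K^\perp\setminus Z_r(u)$. By symmetry we may assume $K,L\ne0$. By (K), the convex set $\mathcal C$ of all $z\in Y$ with $K\subseteq Z_r(z)$ and $L\subseteq Z_0(z)$ is non-empty, and a pure vector lying in $Z_r(z)$ for all $z\in\mathcal C$ belongs to $K$. Applying (N) to $\{u+r-z:z\in\mathcal C\}$, we find $z_1\in\mathcal C$ with $Z_r(z_1)\cap Z_0(u)=0$. Likewise $Z_0(z_2)\cap Z_r(u)=0$ for some $z_2\in\mathcal C$. Take $z=(z_1+z_2)/2$.
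\end{proof}

Consequently, for $u\in Y$ and a pure vector $\xi$,
\begin{equation}\label{e:zero}
\xi\in Z_0(u)\iff u\sim z\text{ for all }z\in Y\text{ with }\xi\in Z_r(z).
\end{equation}
Together with its flipped version, this gives, for $u,v\in Y$,
\begin{equation}\label{e:dom}
T(u)\subseteq T(v)\iff Z_0(u)\subseteq Z_0(v)\text{ and }Z_r(u)\subseteq Z_r(v).
\end{equation}

For $e,k\ge0$ the spectral radius $\rho(ek)=\|k^{1/2}ek^{1/2}\|$ is convex in $e$. If $k$ is invertible, then $k^{-1}-e$ is positive if and only if $\rho(ek)\le1$, and it is positive and singular if and only if $\rho(ek)=1$. In particular, $tp_\xi\le k^{-1}$ if and only if $t\omega_\xi(k)\le1$. The next lemma is an exact one-sided variant of the excision of pure states \cite{AAP}.

\begin{lemma}\label{l:bump}
Let $\xi$ be a pure unit vector, $L$ a finite set of pure vectors orthogonal to $\xi$, and $k_1,\dots,k_n\in A^+$ with $\mu_i=\omega_\xi(k_i)>0$. Let $e_0\in A$ be a positive contraction fixing $\xi$ {\rm(}$e_0=1$ unless specified{\rm)}. Then there is $e\in A$ with
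$$0\le e\le e_0,\qquad e\xi=\xi,\qquad eL=0,\qquad\rho(ek_i)=\mu_i\quad(1\le i\le n).$$
If $L=\emptyset$ and $\xi$ is an eigenvector of every $k_i$, we can also have $\ker e=\ker e_0$.
\end{lemma}

\begin{proof}
The vectors $e_0^{1/2}\zeta$, for $\zeta\in L\cup\{k_i\xi-\mu_i\xi:i\le n\}$, are orthogonal to $\xi$. By (K) there is a positive contraction $c$ which annihilates them and fixes $\xi$. In the last case of the statement take $c=1$. Put
$$d=e_0^{1/2}c,\qquad g=1+\sum_i|\mu_i^{-1}d^*k_id-1|,\qquad e=dg^{-1}d^*.$$
Then $d\xi=d^*\xi=g\xi=\xi$, $d^*L=0$ and $e\le dd^*\le e_0$. Finally,
$\mu_i\le\rho(ek_i)=\|g^{-1/2}d^*k_idg^{-1/2}\|\le\mu_i$.
\end{proof}

\section{Recognizing the unit from a single distance}\label{s:unit}

The unit of $A$ corresponds to the vertex $0$ of $X$. To distinguish this vertex we introduce some notions which only involve the graph.

A \emph{ladder at} $x\in X$ consists of two infinite sequences $(u_i),(v_j)$ in $\Sph(x)$ such that $u_i\sim v_j$ if and only if $i\le j$. A sequence $(u_i)$ in $\Sph(x)$ is \emph{straight} if:
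\begin{enumerate}[(S1)]
\item each element of $\Sph(x)$ adjacent to $u_i,u_j,u_k$, with $i<j<k$, is adjacent to every $u_l$ with $i\le l\le k$;
\item for each $i$, some element of $\Sph(x)$ is adjacent to $u_i$ and to no other term.
\end{enumerate}
A ladder is \emph{straight} if both sequences are. By convexity of the norm, (S1) holds for a sequence which moves strictly monotonically along a line segment. We also consider the following property of $x$:
\begin{enumerate}
\item[(P)] For all adjacent $u,v\in\Sph(x)$ there is $v'\in\Sph(x)$, $v'\not\sim v$, such that every $v''\in\Sph(x)$ with $T_x(v'')\subseteq T_x(v')$ is adjacent to $u$.
\end{enumerate}

We need a bound which comes from Lov\'asz's exterior algebra method \cite{Lo}. Suppose $E_i,F_i$ $(1\le i\le n)$ are subspaces of dimension at most $d$ in a complex vector space. Then
\begin{equation}\label{e:lov}
E_i\cap F_i=0\text{ for all }i,\quad E_i\cap F_j\ne0\text{ for all }i<j\quad\Longrightarrow\quad n\le\binom{2d}{d}.
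\end{equation}
Indeed, add new independent directions so that all dimensions equal $d$, and apply a generic linear map to $\C^{2d}$. The corresponding $d$-vectors satisfy $e_i\wedge f_i\ne0$ and $e_i\wedge f_j=0$ for $i<j$, so the $e_i$ are linearly independent.

\begin{proposition}\label{p:zero}
The vertex $0$ has property {\rm(P)}, and there is no straight ladder at $0$. If $A$ is finite-dimensional, there is no ladder at $0$.
\end{proposition}

\begin{proof}
For (P) we may assume, using the flip, that $Z_r(u)\cap Z_0(v)\ne0$. The element
$$v'=v+\tfrac1{2r}(r-v)^{1/2}(r-u)(r-v)^{1/2}\in Y$$
satisfies $Z_0(v')=Z_r(u)\cap Z_0(v)$ and $Z_r(v')=Z_r(v)$. It has the required property by \eqref{e:adj} and \eqref{e:dom}.

Suppose $(u_i),(v_j)$ is a ladder at $0$, and put $P_i=Z_r(u_i)$, $Q_j=Z_0(v_j)$. By Ramsey's theorem and the flip, we may assume that there are pure vectors $w_{ij}\in P_i\cap Q_j$ for all $i<j$. For $i>j$ we have $P_i\cap Q_j=0$. If $\dim H<\infty$, the pairs $(P_{2i},Q_{2i-1})$ already contradict \eqref{e:lov}.

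Now let the ladder be straight. By Ramsey's theorem again, we may assume that each of the inclusions $P_j\subseteq P_i$ and $Q_i\subseteq Q_j$ holds either for all $i<j$ or for none. Fix $N\ge7$.

We claim that $P_N\not\subseteq P_{N-1}$. Otherwise $(P_i)$ is decreasing. Take $z\in Y$ adjacent to $u_N$ and to no other $u_i$. Then $Z_0(z)\cap P_N=0$, so there is a pure vector $\xi\in Z_r(z)\cap Z_0(u_N)$, and $\xi\notin Z_0(u_{N-1})$. Since $w_{i,i+1}\in P_i\setminus P_{i+2}$, the codimension of $P_{N-1}$ in $P_2$ is at least two. Hence there is a pure vector $\eta\in P_2\setminus P_{N-1}$ orthogonal to $\xi$. Lemma \ref{l:test}, with $K=\C\xi$ and $L=\C\eta$, gives an element of $Y$ adjacent to $u_1,u_2,u_N$ but not to $u_{N-1}$. This contradicts (S1).

Choose, then, a pure vector $\xi\in P_N\setminus P_{N-1}$, and fix $j\le N-2$. For $i<i'<j$, the span of $w_{ij},w_{i'j},\xi$ meets $P_{N-1}$ non-trivially, by (S1) and Lemma \ref{l:test} with $K=0$. As $Q_j\cap P_{N-1}=0$, there is $\zeta\in\operatorname{span}\{w_{ij},w_{i'j}\}$ with $\xi-\zeta\in P_{N-1}$. For the same reason $\zeta$ does not depend on $i,i'$, and clearly $\zeta\ne0$. Modulo $\zeta$, any two of the vectors $w_{ij}$ $(i<j)$ are therefore linearly dependent. Thus $Q_j'=\operatorname{span}\{w_{ij}:i<j\}$ has dimension at most two.

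Interchanging the two sequences, flipping, and reversing the order of $1,\dots,N$, we see in the same way that $P_i'=\operatorname{span}\{w_{ij}:i<j\le N\}$ has dimension at most two for $i\ge3$. For large $N$, the pairs $(P'_{2i},Q'_{2i-1})$ with $4\le2i\le N-2$ contradict \eqref{e:lov}.
\end{proof}

\begin{proposition}\label{p:nonzero}
Suppose $\dim H\ge4$ and $0\ne x\in X$. Then either $x$ fails {\rm(P)} or there is a straight ladder at $x$.
\end{proposition}

\begin{proof}
\emph{Case 1: $x$ is a central projection.} Write $w=(w_1,w_2)\in xA\oplus(1-x)A$. The isometry $w\mapsto x+(1-2x)w$ identifies $\Sph(x)$ with the set of positive $w$ of norm $r$ for which $w_2$ is singular in $(1-x)A$. One of the summands is not $\C$, so there is such an element $v$ with $v_1$ singular too. Then $u=(r,v_2)\sim v$. If $v'\not\sim v$, then $\|v_2'-v_2\|<r$. So $v''=(\frac12(r+v_1'),v_2')$ is not adjacent to $u$, although $T_x(v'')\subseteq T_x(v')$ by \eqref{e:adj}. Hence (P) fails.

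\smallskip
\emph{Case 2: $x$ is not a projection.} Let $C(\Omega)$ be a maximal abelian $^*$-subalgebra containing $x$. Choose distinct points $s_0,\dots,s_3$ at which $x$ takes the values $\lambda,0,a,b$, with $0<\lambda<1$ and $a\le b$. Take continuous $h_i:\Omega\to[0,1]$ with disjoint supports and $h_i(s_i)=1$. For $c\in[0,1]^4$, let $x[c]$ be the truncation to $[0,1]$ of $x+\sum_i(c_i-x(s_i))h_i$. Then $x[c](s_i)=c_i$, $x[\lambda,0,a,b]=x$, and $c\mapsto x[c]$ is isometric for the maximum norm. Define
$$(\mathbf u,\mathbf v)=\begin{cases}((r,0,r),\ (r,r,0))&\text{if }b\le r,\\((r,0,b),\ (0,0,b-r))&\text{if }a\le r<b,\\((0,a-r,b),\ (0,a,b-r))&\text{if }r<a.\end{cases}$$
The triples $\mathbf u,\mathbf v,(0,a,b)$ are at mutual distance $r$, and each has a zero entry. Let $(a_i)$ increase strictly within a compact subinterval of $(\max\{0,\lambda-r\},\min\{\lambda,1-r\})$. Then
$$u_i=x[a_i+r,\mathbf u],\qquad v_j=x[a_j,\mathbf v]$$
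form a ladder at $x$. The elements $x[a_i,\mathbf u]$ and $x[a_j+r,\mathbf v]$ give (S2). If the support of $h_0$ is small enough, no truncation occurs on it, so both sequences move along segments and (S1) holds.

\smallskip
\emph{Case 3: $x$ is a non-central projection.} Choose orthonormal pure eigenvectors $\xi_1,\dots,\xi_4$ of $x$ such that $\xi_3,\xi_4$ lie in the same $H_\pi$, $x\xi_3=\xi_3$ and $x\xi_4=0$. By (K), there is a self-adjoint $g$ with $g\xi_i=i\xi_i$ for $i=1,\dots,4$. Functional calculus of $xgx+(1-x)g(1-x)$ produces pairwise orthogonal positive contractions $h_i$ fixing $\xi_i$, each lying in $xAx$ or in $(1-x)A(1-x)$. Choose a norm-one element $b\in h_4Ah_3$.

In the C$^*$-algebra generated by $1,x,b,h_1,h_2$, the elements $b^*b+bb^*$, $h_1$ and $h_2$ are central and pairwise orthogonal. Its irreducible representations are therefore of two kinds:
\begin{enumerate}[(i)]
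\item two-dimensional ones, with $h_1=h_2=0$, $x=e_{11}$ and $b=se_{21}$, $0<s\le1$;
\item characters, with $b=0$, one of $h_1,h_2$ equal to $0$, and the other equal to some $s\in[0,1]$.
\end{enumerate}
The value $s=1$ occurs for each of $b,h_1,h_2$. Let $\theta=\frac12\arcsin r$ and put
$$q_\pm=e^{\pm\theta(b-b^*)}xe^{\mp\theta(b-b^*)},\qquad y_k^\pm(t)=tq_\pm+(1-t)x(h_1+h_2)+r(1-2x)h_k,$$
for $k=1,2$ and $1-\delta\le t\le1$, where $0<\delta<r-\sin\theta$.

In a representation of kind (i), $y_k^\pm(t)=tq_\pm$ is singular and at distance less than $r$ from $x$. In one of kind (ii) it equals $x-(1-t)(1-s)x+r(1-2x)h_k\in[0,1]$. It follows that $y_k^\pm(t)\in\Sph(x)$. Moreover, the maximum of $|y_k^+(t)-y_l^-(a)|$ over the characters is $r$ if $k\ne l$, and is less than $r$ if $k=l$.

For $t>a$, in a representation of kind (i), the matrix $tq_+-aq_-$ has trace $t-a$ and determinant $-ta\sin^2(2s\theta)$. Its norm is greatest at $s=1$, and there it is less than, equal to, or greater than $r$ according as $t$ is less than, equal to, or greater than
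$$\tau(a)=\frac{r+a}{1+ra}.$$
The function $\tau$ is strictly increasing, and $a<\tau(a)<1$ for $0<a<1$. Choose a strictly increasing sequence $(a_i)$ in $(1-\delta,1)$ with $\sup a_i<\tau(a_1)$. Then $u_i=y_1^+(\tau(a_i))$ and $v_j=y_2^-(a_j)$ form a ladder whose sequences move along segments. The elements $y_1^-(a_i)$ and $y_2^+(\tau(a_j))$ give (S2).
\end{proof}

There remain five algebras, namely $\C^2$, $M_2$, $\C^3$, $\C\oplus M_2$ and $M_3$.

\begin{theorem}\label{t:unit}
Let $\Phi:X_A\to X_B$ be a graph isomorphism. If $\dim H_A=2$ or $\dim H_B=2$, then $A\cong B$. Moreover $\Phi(0)=0$, except possibly when $A\cong B$ is one of $\C^2$, $\C^3$, $\C\oplus M_2$.
\end{theorem}

\begin{proof}
We first show that $\dim H\ge3$ if and only if $X$ contains infinite sets $U,V$ with $u\sim v$ for all $u\in U$, $v\in V$. If $\dim H\ge3$, choose orthogonal pure vectors $\xi,\eta$ and take $U=\{u\in Y:u\xi=r\xi,\ u\eta=0\}$ and $V=r-U$.

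Suppose such sets exist in $X_{M_2}$, which contains $X_{\C^2}$. By the bipartite Ramsey theorem, after possibly interchanging $U$ and $V$, they have three-element subsets on which
$$0=\det(u-v-r)=\tr(uv)-\tr u\,\tr v-r\tr u+r\tr v+r^2.$$
This is a non-degenerate bilinear form in $(u,1),(v,1)\in(M_2)_{sa}\oplus\mathbb R\cong\mathbb R^5$, so one of the two triples is collinear. That triple consists of multiples of one rank-one projection $p$. A common neighbour $z$ is adjacent to the whole segment, so one of the two affine functions $t\mapsto\det(tp-z\pm r)$ vanishes identically. This forces $z=r(1-p)$, whereas there should be infinitely many common neighbours.

\smallskip
\emph{The algebras $\C^2$ and $M_2$.} Every $\diag(0,b)\in X_{M_2}$ has a non-diagonal neighbour, as we see by joining it to $\diag(1,0)$ through non-diagonal elements of $X_{M_2}$. Conjugation by diagonal unitaries then gives infinitely many neighbours. Since $0$ has only two neighbours in $X_{\C^2}$, the two graphs are not isomorphic.

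In $X_{M_2}$ the set $T_0(z)$ is a singleton for each $z\in Y$. Given $x=\diag(0,b)\ne0$, let $z$ be $\diag(r,0)$, $\diag(r/2,0)$ or $\diag(0,b-r)$, according as $b<r$, $b=r$ or $b>r$. Then $z\sim x$. The only triangle in $X_{\C^2}$ is $\{(0,0),(r,0),(0,r)\}$, so $T_x(z)$ contains no diagonal matrix. Being invariant under diagonal unitaries, it is empty or infinite. Hence $\Phi(0)=0$ when $A=B=M_2$.

\smallskip
\emph{The algebra $M_3$.} If $\dim H_A\ge4$ or $\dim H_B\ge4$, then $\Phi(0)=0$ by Propositions \ref{p:zero} and \ref{p:nonzero}. We may thus assume that both dimensions equal three. If one of the algebras is $M_3$, it suffices by Proposition \ref{p:zero} to find a ladder at each non-zero $x\in X_{M_3}$.

Write $x=x_0\oplus c$, with $x_0=\diag(0,b)$ and $b>0$. We can order the eigenvalues so that either $|c'-c|=r$ for some $c'\in[0,1]$, or $b,c\in(1-r,r)$. Let $z\in X_{M_2}$ be a non-diagonal neighbour of $x_0$. Let $x_\theta$ be obtained from $x_0$ by conjugating first with the rotation through a small angle $\varepsilon>0$, and then with $\diag(1,e^{i\theta})$. Up to $O(\varepsilon^2)$, the matrix $x_\theta-x_0$ is off-diagonal, with entries of modulus $b\varepsilon$ whose phase runs through the circle. In the two respective cases put
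$$u(\theta)=x_\theta\oplus c',\quad v=z\oplus c;\qquad\qquad u(\theta)=(r+x_0-x_\theta)\oplus0,\quad v=z\oplus r.$$
These elements lie in $\Sph(x)$, and their last entries differ by $r$.

For small $\varepsilon$, the norm of the $2\times2$ block of $u(\theta)-v$ takes values on both sides of $r$. In the first case this holds because $\|x_0-z\|=r$, and the norm of a non-diagonal hermitian $2\times2$ matrix has positive derivative with respect to the modulus of its off-diagonal entry. In the second case the block has one eigenvalue at least $r-1-O(\varepsilon)>-r$. The other is $r+\langle(x_0-x_\theta)\nu,\nu\rangle+O(\varepsilon^2)$, where $\nu$ is a unit null vector of $z$, and both coordinates of $\nu$ are non-zero.

The diagonal of the block does not depend on $\theta$. So $\{\theta:u(\theta)\sim v\}$ is a proper closed arc $[\theta_1,\theta_2]$ of positive length. If $(\delta_i)$ is strictly increasing, positive and small, the elements $u(\theta_2+\delta_i)$ and the conjugates of $v$ by $\diag(1,e^{i\delta_j},1)$ form a ladder at $x$.

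\smallskip
\emph{The algebras $\C^3$ and $\C\oplus M_2$.} We only need to distinguish their graphs. Each infinite subset of $X_{\C^3}$ contains distinct points $u_1,\dots,u_4$ along which every coordinate is constant or strictly monotone. A common neighbour of $u_1,u_2,u_4$ attains its distance to $u_2$ in a constant coordinate, and so it is adjacent to $u_3$. In $X_{\C\oplus M_2}$, consider instead the points $(0,rp)$, with $p$ a rank-one projection. For distinct $p_1,\dots,p_4$ and $t$ slightly greater than $r$, the point $(r,t(1-p_3))$ is adjacent to $(0,rp_i)$ exactly when $i\ne3$.
\end{proof}

\section{Recovering the Jordan structure from a single distance}\label{s:jordan}

Until Theorem \ref{t:jordan}, $\Phi:X_A\to X_B$ is a graph isomorphism with $\Phi(0)=0$, and $A\not\cong\C^2$. Thus either both algebras are $M_2$, or $\dim H_A,\dim H_B\ge3$. Clearly $\Phi$ preserves $Y$. Put
$$D=\{x\in X:\|x\|<r\},\qquad W=\{x\in X:r<\|x\|<2r\}.$$
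By \eqref{e:adj},
\begin{equation}\label{e:trace}
T(y)=\{v\in Y:Z_r(v)\cap\ker y\ne0\}\qquad(y\in D).
\end{equation}

\begin{lemma}
The map $\Phi$ preserves $D$ and $W$ in both directions.
\end{lemma}

\begin{proof}
The set $W$ consists of the elements outside $Y$ which have a neighbour in $D$; note that $x\sim(1-r/\|x\|)x$ for $x\in W$. So it suffices to describe $D$ in terms of the graph and its vertex $0$.

In $M_2$, an element $y\notin Y$ has a one-point set $T(y)$ exactly when $0<\|y\|<r$ or $\|y\|=2r$. Among these elements, the ones of norm $2r$ are exactly those adjacent to another such element.

Let $\dim H\ge3$. Call $v,v'\in Y$ \emph{twins} if $T(v)=T(v')$. By \eqref{e:dom}, $v$ and $v^2/r$ are twins. Let $\mathcal K$ be the set of $y\in X\setminus Y$ for which $T(y)$ is infinite and contains the twins of its elements. Then $D\subseteq\mathcal K$ by \eqref{e:trace}, \eqref{e:dom} and (K).

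If $y\in W$, take a maximal abelian $^*$-subalgebra $C(\Omega)\ni y$. Choose a norm-one $h\in C(\Omega)^+$ vanishing at a zero of $y$ and at a maximum point of $y$. Then $v=\max\{(y-r)_+,rh\}$ lies in $T(y)$, but $v^2/r$ does not. Therefore each $y\in\mathcal K\setminus D$ has norm $2r$. The same test with $v=(y-r)_+$ shows that its spectrum misses $(r,2r)$. So $y=2rp+y_1$, where $p$ is a projection and $0\le y_1\le r$ is singular in $(1-p)A(1-p)$.

For any element of this form, $T(y)=\{v\in Y:vp=rp\}$. As this set is infinite, the corner $(1-p)A(1-p)$ is not $\C$. Hence it contains a singular $0\le y_2\le r$ with $\|y_1-y_2\|=r$; if $y_1\neq0$, take $y_2=r(1-p-y_1/\|y_1\|)$. Now $2rp+y_2\in\mathcal K$ is adjacent to $y$. It follows that $D$ is the set of elements of $\mathcal K$ with no neighbour in $\mathcal K$.
\end{proof}

For $x\in W$ we write $k_x=r(2r-x)^{-1}$.

\begin{lemma}\label{l:lines}
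There is a bijection $\Theta$ between the lines spanned by pure vectors in $H_A$ and in $H_B$ such that, for unit vectors $\xi,\xi'$ with $\Theta(\C\xi)=\C\xi'$:
\begin{enumerate}[$(a)$]
\item $y\xi=0\iff\Phi(y)\xi'=0$, for $y\in D\cup Y$;
\item $v\xi=r\xi\iff\Phi(v)\xi'=r\xi'$, for $v\in Y$;
\item $\omega_\xi(k_x)\le1\iff\omega_{\xi'}(k_{\Phi(x)})\le1$, for $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y,y'\in D$ we have $T(y)\subseteq T(y')$ if and only if $\ker y\subseteq\ker y'$. This follows from \eqref{e:trace} and, when $y'\ne0$, Lemma \ref{l:test} applied to $ry'/\|y'\|$. Thus $y_1,\dots,y_n\in D$ have a common null vector if and only if $T(y)\subseteq\bigcap_iT(y_i)$ for some $y\in D$. By (N) and (K), the maximal subsets of $D$ whose finite subsets all have this property are the sets $F_\xi=\{y\in D:y\xi=0\}$ with $\xi$ pure. Moreover, the only pure vectors annihilated by all of $F_\xi$ are the multiples of $\xi$. We define $\Theta$ by $\Phi(F_\xi)=F_{\xi'}$.

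By (N) applied to $r-v+F_\xi$, we have $v\xi=r\xi$ if and only if $v$ is adjacent to every element of $F_\xi$. This gives $(b)$, and then \eqref{e:zero} completes $(a)$.

For $(c)$ it suffices to show that $\omega_\xi(k_x)\le1$ if and only if $x$ has a neighbour $y\in D\cup Y$ with $y\xi=0$. Given such a neighbour, $x\le y+r\le2r-rp_\xi$, and so $\omega_\xi(k_x)\le1$. Conversely, Lemma \ref{l:bump} provides a positive contraction $e\le k_x^{-1}$ fixing $\xi$. Then $\|x-r(1-e)\|\le r<\|x\|$, and $y=t(1-e)$ is adjacent to $x$ for some $t\in(0,r]$.
\end{proof}

We recall two classical results. By Uhlhorn's theorem \cite{Uh}, a bijection between the lines of complex Hilbert spaces of dimension at least three which preserves orthogonality in both directions is induced by a unitary or an antiunitary operator. By Carath\'eodory's theorem \cite{Ca}, an injective map from a disc onto a bounded plane set which sends the circles contained in the disc onto circles is a M\"obius transformation or the conjugate of one.

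\begin{proposition}\label{p:J}
There is a Jordan $^*$-isomorphism $J:A\to B$ such that the bijection which Lemma \ref{l:lines} associates with $J^{-1}\circ\Phi$ is the identity.
\end{proposition}

\begin{proof}
Pure vectors $\xi,\eta$ are orthogonal if and only if $v\xi=r\xi$ and $v\eta=0$ for some $v\in Y$. They lie in the same $H_\pi$ if and only if some pure vector is orthogonal to neither. So $\Theta$ preserves orthogonality in both directions, and maps the lines of each $H_\pi$ onto those of some $H_{\pi'}$ of the same dimension.

We claim that this map is induced by a unitary or antiunitary $U_\pi$. By Uhlhorn's theorem we need only consider $\dim H_\pi=2$, where the lines form the Riemann sphere. Given a unit vector $\xi\in H_\pi$, take a positive contraction $e$ with $\pi(e)=p_\xi$. As $t\downarrow r$, the sets $\{\C\eta\subseteq H_\pi:\omega_\eta(k_{te})>1\}$ run through all small open caps centred at $\C\xi$. By Lemma \ref{l:lines}$(c)$, the image of such a cap is the positivity set of a hermitian form. It is non-empty with infinite complement, so it is an open cap. The same holds for $\Theta^{-1}$. Hence $\Theta$ is a homeomorphism of spheres which sends small circles onto circles. By Carath\'eodory's theorem and connectedness, it is induced by an invertible linear or conjugate linear operator. This operator preserves orthogonality, which proves the claim.

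Define a Jordan $^*$-isomorphism $J$ between the $\ell_\infty$-sums $\bigoplus B(H_\pi)$ and $\bigoplus B(H_{\pi'})$ by $a_\pi\mapsto U_\pi a_\pi U_\pi^*$ on the unitary summands, and by $a_\pi\mapsto U_\pi a_\pi^*U_\pi^*$ on the others. It remains to see that $J(A)=B$. In \cite{LNW26} the corresponding step uses Akemann's Gelfand theory \cite{Ak}; here a direct argument is available.

Let $a\in A$ be a positive contraction with $0$ and $1$ in its spectrum. For $0\le j<n$ put $f_j(t)=\min\{1,(nt-j)_+\}$ and $b_j=\frac1r\Phi(rf_j(a))\in B$. By Lemma \ref{l:lines}$(a)$ and $(b)$,
$$\chi_{[(j+1)/n,1]}(J(a))\le b_j\le\chi_{(j/n,1]}(J(a)).$$
Hence $\|J(a)-\frac1n\sum_jb_j\|\le\frac1n$, and $J(a)\in B$. Such elements $a$ and the unit span $A$, so $J(A)\subseteq B$. By symmetry, $J^{-1}(B)\subseteq A$.
\end{proof}

Theorem \ref{t:unit} and Proposition \ref{p:J} together give our first main result.

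\begin{theorem}\label{t:jordan}
Let $A$ and $B$ be unital C$^*$-algebras and $0<r<1$. If there is an $r$-preserver $S(A^+)\to S(B^+)$, then $A$ and $B$ are Jordan $^*$-isomorphic.\qed
\end{theorem}

\section{Linear extension of bijections preserving a single distance}\label{s:ext}

An automorphism $\Phi$ of the graph $X_A$ will be called \emph{normalized} if $\Phi(0)=0$ and $\Theta$ is the identity. Then $\Phi^{-1}$ is normalized too. We continue to assume that $A\not\cong\C^2$.

Suppose two hermitian forms $q,q'$ are strictly positive at the same vectors, and $q$ is indefinite. If $q(\xi)>0>q(\eta)$, the real polynomial $q'(\xi+t\eta)$ vanishes at both roots of $q(\xi+t\eta)$. So $q'(\xi)/q(\xi)=q'(\eta)/q(\eta)$, and $q'$ is a positive multiple of $q$. Thus, for normalized $\Phi$ and $x\in W$, Lemma \ref{l:lines}$(c)$ gives
\begin{equation}\label{e:prop}
\pi(k_{\Phi(x)}-1)=c\,\pi(k_x-1)\quad\text{for some }c>0,
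\end{equation}
whenever one of the operators $\pi(k_{\Phi(x)}-1)$ and $\pi(k_x-1)$ is indefinite.

\begin{lemma}\label{l:peak}
Let $\Phi$ be normalized, $x\in W$ and $\|\pi(x)\|>r$. Suppose that $x\xi=0$ for a unit vector $\xi\in H_\pi$. If $A\not\cong M_2$, suppose also that $x\eta=0$ for a pure unit vector $\eta\perp\xi$. Then $\pi(\Phi(x))=\pi(x)$.
\end{lemma}

\begin{proof}
Put $x'=\Phi(x)$ and $k'=k_{x'}$. The operator $\pi(k_x-1)$ is indefinite, with least spectral value $-\frac12$. By \eqref{e:prop} it suffices to find a null vector of $x'$ in $H_\pi$, for then $c=1$. This is trivial if $A\cong M_2$.

Otherwise let $e_0=(1-x/r)_+$. Let $\mathcal E$ be the convex set of positive contractions $e\in A$ with $e\eta=\eta$ and $\ker e\supseteq\ker e_0$. For $e\in\mathcal E$ we have $r(1-e)\in Y$ and $e\le\chi_{[0,r)}(x)$. Hence $2r-x-re$ is positive and injective, and so invertible by (N). Thus $r(1-e)\sim x$ if and only if $\ker e\cap\ker x\ne0$. This condition, like membership of $\mathcal E$, depends only on the spaces $Z_0$ and $Z_r$ of $r(1-e)$, which $\Phi^{-1}$ preserves. Therefore
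\begin{equation}\label{e:star}
r(1-e)\sim x'\iff\ker e\cap\ker x\ne0\qquad(e\in\mathcal E).
\end{equation}

Since $\omega_\eta(k_x)=\frac12$, we have $\omega_\eta(k')\le1$. Suppose equality holds. By \eqref{e:prop}, $k'-1$ is semidefinite on the summand of $H$ containing $\eta$, so $k'\eta=\eta$. Lemma \ref{l:bump} gives $e\in\mathcal E$ with $\ker e=\ker e_0$ and $\rho(ek')=1$. Then $r(1-e)\sim x'$, contrary to \eqref{e:star}. Hence $\omega_\eta(k')<1$.

By Lemma \ref{l:bump}, the convex set $\mathcal E'=\{e\in\mathcal E:\rho(ek')<1\}$ contains some $e_1$ with $e_1\xi=0$. It also contains $(1-\delta)e_1+\delta e$, for each $e\in\mathcal E$ and all small $\delta>0$. For $e\in\mathcal E'$, \eqref{e:star} reads
$$\ker e\cap\ker x'\ne0\iff\ker e\cap\ker x\ne0.$$
Taking $e=(1-\delta)e_1+\delta e_0$, we get $\ker e_0\cap\ker x'=0$. On the other hand, by (N) there is a pure vector $\zeta\in\ker x'$ annihilated by every $e\in\mathcal E'$ with $e\xi=0$. In particular $e_0\zeta\ne0$.

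If $\zeta\notin H_\pi$, then (K) gives a positive contraction $g$ which annihilates $\xi$ and fixes $\eta$ and $e_0\zeta$. For small $\delta$, the element $(1-\delta)e_1+\delta e_0ge_0\in\mathcal E'$ annihilates $\xi$ but not $\zeta$. This is a contradiction, so $\zeta\in H_\pi$.
\end{proof}

The intersection of the kernels of the irreducible representations of dimension at least two is the largest commutative closed ideal of $A$, and it is central. If $A$ is prime, this ideal is zero, because the centre is trivial and $A\ne\C$. By intersecting the ideals generated by $b$ and $d$, we obtain for prime $A$ and $0\ne b\in A$:
\begin{equation}\label{e:prime}
\text{if }\pi(d)=0\text{ whenever }\dim H_\pi\ge2\text{ and }\pi(b)\ne0,\text{ then }d=0.
\end{equation}

\begin{proposition}\label{p:id}
Let $\Phi$ be normalized, and assume one of the following:
\begin{enumerate}[$(a)$]
\item $r\le\frac12$, and $\Phi(x)=x$ whenever $\pi(\Phi(x))=\pi(x)$ for all $\pi$ with $\dim H_\pi\ge2$;
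\item $r>\frac12$ and $A$ is prime.
\end{enumerate}
Then $\Phi$ is the identity.
\end{proposition}

\begin{proof}
The hypotheses also hold for $\Phi^{-1}$. Given $x\in X$, we write $x'=\Phi(x)$ and
$$f(\xi)=\omega_\xi((x+r)^{-1}),\qquad f'(\xi)=\omega_\xi((x'+r)^{-1}).$$

\emph{Step 1: $\Phi$ fixes every $x$ with $\|x\|\le r$.} Let $I=(\max\{1,\frac1{2r}\},\frac1r)$. Suppose that $\dim H_\pi\ge2$ and that $\xi\in H_\pi$ is a unit vector with $f(\xi)\in I$. Put $t=1/f(\xi)$. By Lemma \ref{l:bump} there is a positive contraction $e$ fixing $\xi$ with $\rho(te(x+r)^{-1})=1$. We can require that $e$ annihilate a unit vector of $H_\pi$ and, if $\dim H\ge3$, a further pure vector orthogonal to it. Then $te\in W$ and $te\sim x$. Lemma \ref{l:peak} yields
$$tp_\xi\le t\pi(e)=\pi(\Phi(te))\le\pi(x')+r,$$
so $f'(\xi)\le f(\xi)$. By symmetry, $f(\xi)=f'(\xi)$ whenever both values lie in $I$.

Both functions take values in $[\frac1{2r},\frac1r]$, and they attain each endpoint at the same vectors by Lemma \ref{l:lines}$(a)$ and $(b)$. In case $(a)$ we conclude that $f=f'$ on every $H_\pi$ of dimension at least two, and hence that $x'=x$.

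In case $(b)$, $x+x'$ is singular, so $b=(1-r-x-x')_+\ne0$. If $\dim H_\pi\ge2$ and $\pi(b)\ne0$, then $\omega_\xi(x+x')<1-r$ on a non-empty open set of unit vectors in $H_\pi$. On this set $f,f'>1$ by Jensen's inequality, so $f=f'$ there. Hermitian forms which agree on a non-empty open set are equal. Thus $\pi(x')=\pi(x)$, and \eqref{e:prime} gives $x'=x$.

\smallskip
Now suppose that $s\ge r$ and that $\Phi$ fixes all elements of norm less than $s$. By induction, it suffices to prove that $\Phi$ fixes each $x\in X$ with $r<\|x\|<s+r$.

\smallskip
\emph{Step 2: the following relatively open subset of $X$ is non-empty:}
$$\mathcal Z=\{z\in X:\|z\|<\min\{s,1\},\ \|z-x\|<r,\ \|z-x'\|<r\}.$$
The neighbour $(x-r)_+$ of $x$ is fixed, so $x'\le(x-r)_++r$. With Step 1 this gives $r<\|x'\|\le\|x\|$. By symmetry, $x\le(x'-r)_++r\le x'+r$. For $\lambda_0=1-r/\|x\|$, the neighbour $\lambda_0x$ of $x$ is fixed as well, so $x'\le\lambda_0x+r$. Take $\lambda\in(\lambda_0,1)$ with $\lambda\|x\|<s$, and let $z_0=\lambda x$. Then $\|z_0-x\|<r$ and
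$$-r\le z_0-x'\le\lambda(x-x')\le\lambda r.$$
Since $z_0$ is fixed and $z_0\not\sim x$, we have $z_0\not\sim x'$. Hence $z_0\in\mathcal Z$.

\smallskip
\emph{Step 3: if $\|\pi(x)\|>r$, then $\pi(x')=\pi(x)$.} Put $m=r-x$ and $m'=r-x'$. For $z\in\mathcal Z$, the elements $z+m$ and $z+m'$ are positive and invertible. Let
$$G=z^{1/2}(z+m)^{-1}z^{1/2},\qquad G'=z^{1/2}(z+m')^{-1}z^{1/2}.$$
If $c\in A$ and $0\le c\le1$, the element $z^{1/2}(1-c)z^{1/2}\le z$ belongs to $X$ and is fixed by $\Phi$. It is adjacent to $x$ if and only if $\rho(cG)=1$, and to $x'$ if and only if $\rho(cG')=1$. Suppose $\omega_\xi(G)>1$, and note that then $\omega_\xi(G')>0$. Apply Lemma \ref{l:bump} to $G,G'$ and take $c=e/\omega_\xi(G)$. This gives $\omega_\xi(G')=\omega_\xi(G)$. As $\pi(m)$ is not positive, $\|\pi(G)\|>1$, so these vectors form a non-empty open set in the unit sphere of $H_\pi$. We conclude that $\pi(G)=\pi(G')$. In particular, $\pi(m')$ is not positive either.

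For the rest of this step all operators are restricted to $H_\pi$. We have shown that
\begin{equation}\label{e:ker}
\big((z+m)^{-1}-(z+m')^{-1}\big)(\ker z)^\perp\subseteq\ker z\qquad(z\in\mathcal Z).
\end{equation}
If $z_0$ is injective on $H_\pi$, we are done. Otherwise let $\xi$ be a unit null vector of $z_0$. Then $\omega_\xi(m),\omega_\xi(m')>0$, so $m$ and $m'$ are indefinite, and both have rank at least two.

Choose $\alpha_0$ with $0\ne m\alpha_0\perp\xi$. For each $\alpha$ close to $\alpha_0$, there is a unit vector $\xi_1\perp m\alpha$ close to $\xi$. By (K) there are a unitary $w\in A$ close to $1$ with $w\xi=\xi_1$, and an element $b\in A^+$ with $b\xi_1=0$ and $bm\alpha=m\alpha$. For small $\varepsilon>0$, the element $z=wz_0w^*+\varepsilon b$ lies in $\mathcal Z$, and $m\alpha\perp\ker z$. By \eqref{e:ker}, the vector $\alpha'=(z+m')^{-1}(z+m)\alpha$ satisfies $\alpha'-\alpha\in\ker z$. Consequently,
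\begin{equation}\label{e:alpha}
m'\alpha'=m\alpha,\qquad\langle m\alpha,\alpha'-\alpha\rangle=0.
\end{equation}

This holds for an open set of vectors $\alpha$, so the range of $m$ is contained in that of $m'$. By symmetry, $m$ and $m'$ have the same range, and hence the same kernel. For each $\beta\in H_\pi$ choose $\beta'$ with $m'\beta'=m\beta$. Then $(\alpha,\beta)\mapsto\langle m\alpha,\beta'-\beta\rangle$ is a well-defined sesquilinear form. By \eqref{e:alpha} its quadratic form vanishes on an open set, so the form is zero. Thus $\beta'-\beta\in\ker m=\ker m'$, and $m'\beta=m'\beta'=m\beta$. This completes Step 3.

In case $(b)$ we now obtain $x'=x$ from \eqref{e:prime}, with $b=(x-r)_+$.

\smallskip
\emph{Step 4: conclusion in case $(a)$.} By Step 3, applied to $\Phi$ and $\Phi^{-1}$, it remains to consider $\pi$ with $\dim H_\pi\ge2$ and $\|\pi(x)\|,\|\pi(x')\|\le r$. By symmetry it suffices to prove $f'(\xi)\le f(\xi)$ for unit vectors $\xi\in H_\pi$. This is trivial if $f(\xi)=1/r$. Otherwise let $r<t<1/f(\xi)$. As $t<2r\le1$, we can choose $\mu$ with
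$$\max\{t,\|x\|-r\}<\mu<\min\{1,s+r\}.$$
Put $y=(x-r)_+$, so that $\pi(y)=0$. Take a pure vector $\zeta$ with $x\zeta=\|x\|\zeta$; necessarily $\zeta\notin H_\pi$. Apply Lemma \ref{l:bump} to $(x+r-y)^{-1}$ and $(\mu-y)^{-1}$. We get a positive contraction $e$ which fixes $\xi$, annihilates $\zeta$ and a unit vector of $H_\pi$, and satisfies $te\le x+r-y$ and $te\le\mu-y$.

The element $z=y+te$ lies in $X$, and $z\sim x$ because $-r\le x-z\le r$ and $(x-z)\zeta=r\zeta$. Moreover $r<t=\|\pi(z)\|\le\|z\|<s+r$. Step 3, applied to $z$, gives
$$tp_\xi\le\pi(z)=\pi(\Phi(z))\le\pi(x')+r.$$
So $f'(\xi)\le1/t$, and we let $t$ increase to $1/f(\xi)$.
\end{proof}

We can now answer Problem \ref{problem} for unital algebras.

\begin{theorem}\label{t:main}
Let $A$ and $B$ be unital C$^*$-algebras, let $0<r<1$, and let $\Delta:S(A^+)\to S(B^+)$ be a bijection preserving the distance $r$ in both directions. Suppose that $A$ is prime, or that $r\le\frac12$ and $A$ has no non-zero commutative closed ideal. Then $\Delta$ extends to a unique Jordan $^*$-isomorphism from $A$ onto $B$.
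\end{theorem}

\begin{proof}
The case $A=\C$ is trivial. Otherwise $A$ has no non-zero commutative closed ideal, so $\Phi(x)=1-\Delta(1-x)$ satisfies $\Phi(0)=0$ by Theorem \ref{t:unit}. With $J$ as in Proposition \ref{p:J}, the map $J^{-1}\circ\Phi$ is normalized, and it is the identity by Proposition \ref{p:id}. Since $J(1)=1$, we get $\Delta=J$ on $S(A^+)$. This set spans $A$, which gives uniqueness.
\end{proof}

A Jordan $^*$-isomorphism between factors is multiplicative or anti-multiplicative \cite[Corollary 11]{Kad}. We thus obtain the following strengthening of \cite[Theorem 3.6]{Pe19}.

\begin{corollary}
Let $H_1$ and $H_2$ be non-zero complex Hilbert spaces. A bijection $S(B(H_1)^+)\to S(B(H_2)^+)$ which preserves one distance $r\in(0,1)$ in both directions extends to a $^*$-isomorphism or a $^*$-anti-isomorphism.\qed
\end{corollary}

The value $r=1$ has to be excluded, as the map $a\mapsto a^2$ shows. The hypotheses on $A$ are necessary too.

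\begin{theorem}\label{t:sharp}
Let $A\ne\C$ be a unital C$^*$-algebra and $0<r<1$. Suppose that $A$ has a non-zero commutative closed ideal, or that $r>\frac12$ and $A$ is not prime. Then some $r$-preserver of $S(A^+)$ onto itself has no linear extension.
\end{theorem}

\begin{proof}
We use that $\|a-b\|=\max_\pi\|\pi(a-b)\|$, the maximum being attained.

In the first case we adapt the familiar periodic example on the real line. Take a positive norm-one element $h$ in the ideal; it is central. The trigonometric polynomial $f(t)=\sin(\pi t/r)\sin(\pi(1-t)/r)$ has period $r$ and vanishes at $0$ and $1$. For small $\delta>0$, the contraction principle shows that $\Delta(a)=a+\delta hf(a)$ is a bijection of the self-adjoint part of $A$. In each irreducible representation of dimension at least two it acts as the identity. In a character $\chi$ it acts as $t\mapsto t+\delta\chi(h)f(t)$, an increasing homeomorphism of $\mathbb R$ which fixes $0$ and $1$ and commutes with translation by $r$. So $\Delta$ restricts to an $r$-preserver of $S(A^+)$. If $\chi(h)=1$ and $a\in S(A^+)$ satisfies $\chi(a)=0$, then $\chi\circ\Delta$ is not affine on the segment from $a$ to $1$.

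In the second case take positive norm-one elements $c,d$ in two orthogonal closed ideals. Put $a_t=\frac12(1+c)+td\in S(A^+)$ for $0\le t\le\delta$, where $0<\delta<r-\frac12$. If $\pi(d)=0$, then $\pi(a_t)$ does not depend on $t$. If $\pi(d)\ne0$, then $\pi(c)=0$, and $\|\pi(a_t-b)\|<r$ for every $b\in S(A^+)$. Hence the points at distance $r$ from $a_t$ are the same for all $t$. The transposition of $a_0$ and $a_\delta$ is therefore an $r$-preserver, and it is not affine on the segment between them.
\end{proof}

\begin{remark}
The obstructions above disappear when all distances are preserved, so the argument also covers surjective isometries between the positive spheres of unital C$^*$-algebras. The three exceptional algebras in Theorem \ref{t:unit} fall under \cite{LNW25}. For the others, normalize $\Phi$ using $r=\frac12$. The bijection $\Theta$ obtained from any larger $r<1$ is again the identity, because it is determined by the elements of norm less than $\frac12$. So $\ker\Phi(z)=\ker z$ whenever $\|z\|<1$. For a character $\chi$, the value $\chi(x)$ is the distance from $x$ to $\{z\in X:\|z\|<1,\ \chi(z)=0\}$, as we see by taking $z=\lambda(x-\chi(x))_+$ with $\lambda\uparrow1$. Hence $\chi\circ\Phi=\chi$, and Proposition \ref{p:id}$(a)$ applies.
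\end{remark}

\end{document}
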